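\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ddet}{\mathrm{det}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{A short proof of the $p$-adic entropy formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For many algebraic dynamical systems, entropy is the logarithmic growth rate of the number of periodic points \cite{LSW}, \cite{DS}. Deninger \cite{D1} formed this growth rate with the $p$-adic logarithm and identified it with a $p$-adic Fuglede--Kadison determinant. We give a short proof of his theorem, including the construction of the determinant.

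Throughout, $\Gamma$ is a countable residually finite group and $\log_p:\oQ_p^*\to\oQ_p$ is the logarithm with $\log_p p=0$. The notation $\Gamma_n\to e$ means that the $\Gamma_n$ are normal subgroups of finite index and that each $\gamma\ne e$ belongs to only finitely many of them. A matrix $f=\sum a_\gamma\gamma$ in $M_r(\Z\Gamma)$ defines the group
\[
X_f=\Big\{x\in((\R/\Z)^r)^\Gamma \;\Big|\; \sum_\delta a_\delta x_{\gamma\delta}=0\ \text{ for all }\gamma\in\Gamma\Big\},
\]
where the $x_\gamma$ are columns. The group $\Gamma$ acts on $X_f$ by $(\gamma x)_\delta=x_{\gamma^{-1}\delta}$. The $p$-adic entropy along $(\Gamma_n)$ is
\[
h_p(f)=\lim_{n\to\infty}\frac{1}{(\Gamma:\Gamma_n)}\log_p|\Fix_{\Gamma_n}(X_f)|,
\]
provided that this limit exists in $\Q_p$.

For $\Gamma=\Z^d$ and $r=1$ it is computed by the $p$-adic Mahler measure of \cite{BD},
\[
m_p(f)=\lim_{n\to\infty,\ p\nmid n}\ \frac1{n^d}\sum_{\zeta\in\mu_n^d}\log_p f(\zeta).
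\]

\begin{theorem}[Deninger]\label{t:abelian}
Let $f\in\Z[t_1^{\pm1},\dots,t_d^{\pm1}]$ have no zero on the torus $T^d_p=\{z\in\C_p^d \mid |z_i|_p=1\}$. Then $h_p(f)$ exists along every sequence $\Gamma_n\to0$ and equals $m_p(f)$.
\end{theorem}

In general, let $c_0(\Gamma)$ be the Banach algebra of series $\sum x_\gamma\gamma$ whose coefficients $x_\gamma\in\Q_p$ tend to zero, with the maximum norm. Let $A=c_0(\Gamma,\Z_p)$ be its unit ball. The determinant $\log_p\ddet_\Gamma$ is characterized by three rules: it turns products of matrices into sums, it vanishes on $\Gamma$ and on $p$, and on matrices congruent to $1$ modulo $p$ it is the trace of the logarithmic series. Theorem \ref{t:general} makes this precise. The main result of \cite{D1} is the following.

\begin{theorem}[Deninger]\label{t:main}
Let $\Gamma$ be residually finite, torsion-free and elementary amenable, and let $f\in\Z\Gamma\cap c_0(\Gamma)^*$. Then $h_p(f)$ exists along every sequence $\Gamma_n\to e$, and
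\[
h_p(f)=\log_p\ddet_\Gamma f.
\]
\end{theorem}

In \cite{D1}, and in the later account \cite[\S\,4]{D2}, the determinant is constructed first. The trace of the logarithm is shown to be a homomorphism by means of the $p$-adic Campbell--Baker--Hausdorff formula, with a separate commutator calculation for $p=2$. This homomorphism is then shown to descend to a subgroup of $K_1(A)/\langle\Gamma\rangle$, and it is extended along an exact sequence. Finally the result is compared with the periodic points.

We take the limit of the finite determinants as the construction. A limit of homomorphisms is a homomorphism, and it does not depend on how a matrix is factored. Hence a single convergence argument gives the existence of the determinant, its uniqueness and the entropy formula. The Campbell--Baker--Hausdorff formula, the case $p=2$, the descent and the extension are all unnecessary. The steps that remain are adapted from \cite{D1} and are proved below. That paper also contains the germ of the shortcut: the remark after its Proposition 4.3 obtains the homomorphism property for finite groups from ordinary determinants.

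Like \cite{D1}, we quote two facts about group rings in characteristic $p$, on which the definition of the right hand side in theorem \ref{t:main} rests. Set $Wh^{\F_p}(\Gamma)=K_1(\F_p\Gamma)/\langle\Gamma\rangle$. If $\Gamma$ is torsion-free and elementary amenable, then:
\begin{itemize}
\item[\bf (W)] the group $Wh^{\F_p}(\Gamma)$ is torsion \cite[Theorem 1.1]{FL};
\item[\bf (Z)] the ring $\F_p\Gamma$ has no zero divisors \cite[Theorem 1.4]{KLM}.
\end{itemize}
(In \cite{FL} one also divides by the finite group $\F_p^*$, which makes no difference for (W).) These deep results are not reproved here. They serve only to verify the hypotheses of theorem \ref{t:general}, which is Deninger's theorem in its general form and whose proof quotes nothing.

The proof of theorem \ref{t:main} consists of section \ref{s:prelim}, proposition \ref{p:units} and section \ref{s:main}. The last section is a complement and is not used in that proof. It gives a partial answer to the question in \cite{D1} whether convergence can be proved directly, without $K$-theory:

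\begin{theorem}\label{t:tame}
Let $\Gamma$ be any countable residually finite group and let $f\in\Z\Gamma\cap p^{\Z}A^*$. Then $h_p(f)$ exists, and has the same value, along all sequences $\Gamma_n\to e$ for which the elements of $p$-power order in the groups $\Gamma/\Gamma_n$ have bounded order. This includes all sequences with indices prime to $p$.
\end{theorem}

\section{Preliminaries}\label{s:prelim}

We have $c_0(\Gamma)=A[1/p]$ and $A/pA=\F_p\Gamma$. For $x\in M_r(c_0(\Gamma))$ let $\tr x\in c_0(\Gamma)$ be the sum of the diagonal entries, and let $\tr_\Gamma x=(\tr x)_e$ be its coefficient at $e$. The trace of an endomorphism of a finite dimensional vector space is written $\Tr$.

For a ring $R$ we form $\GL_\infty(R)=\bigcup_r\GL_r(R)$ using the embeddings $x\mapsto\mathrm{diag}(x,1)$. In particular $\Gamma\subset\GL_1(A)\subset\GL_\infty(A)$. The group $K_1(R)$ is the quotient of $\GL_\infty(R)$ by the subgroup generated by the elementary matrices $e_{ij}(a)=1+aE_{ij}$, $i\neq j$. This subgroup is the commutator subgroup.

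Let $N$ be a normal subgroup of finite index in $\Gamma$. A matrix $x\in M_r(c_0(\Gamma))$ acts on $\Q_p[\Gamma/N]^r$ by left multiplication, and we call this endomorphism $x_N$. The map $x\mapsto x_N$ is a continuous homomorphism of algebras. An element $\gamma$ permutes the basis $\Gamma/N$ of $\Q_p[\Gamma/N]$, fixing every basis vector if $\gamma\in N$ and none otherwise. Therefore
\begin{equation}\label{e:trace}
\Tr x_N=(\Gamma:N)\sum_{\gamma\in N}(\tr x)_\gamma.
\end{equation}
Our basic object is the homomorphism
\[
D_N:\GL_\infty(c_0(\Gamma))\longrightarrow\Q_p,\qquad D_N(x)=\frac{1}{(\Gamma:N)}\log_p\det x_N.
\]
It satisfies
\begin{equation}\label{e:vanish}
D_N(\gamma)=D_N(p)=D_N(e_{ij}(a))=0,
\end{equation}
because the three determinants are $\pm1$, a power of $p$, and $1$.

The next fact is standard, cf.\ \cite[Corollary 4.3]{DS} and \cite[Proposition 2.1]{D1}.

\begin{prop}\label{p:fix}
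For $f\in M_r(\Z\Gamma)\cap\GL_r(c_0(\Gamma))$ the group $\Fix_N(X_f)$ is finite, and
\[
\frac{1}{(\Gamma:N)}\log_p|\Fix_N(X_f)|=D_N(f).
\]
\end{prop}

\begin{proof}
An $N$-fixed point $x$ of the full shift is a function on $G=\Gamma/N$. Put $y=\sum_{g\in G}x_{g^{-1}}g$. The coefficient of $fy$ at $g$ is $\sum_\delta a_\delta x_{g^{-1}\delta}$. So $\Fix_N(X_f)$ is isomorphic to the kernel of the integer matrix $f_N$ on the torus $(\R/\Z)^{r|G|}$. Since $f$ is invertible, $\det f_N\ne0$. By the theorem on elementary divisors the kernel has $\pm\det f_N$ elements.
\end{proof}

\section{The $1$-units and a proof of theorem \ref{t:abelian}}

By the geometric series, $U_r=1+pM_r(A)$ is a subgroup of $\GL_r(A)$. For $u\in U_r$ the series $\log u=-\sum_{k\ge1}(1-u)^k/k$ converges in $M_r(c_0(\Gamma))$. We need only one of its properties, cf.\ \cite[Propositions 4.3 and 4.4]{D1}.

\begin{prop}\label{p:units}
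If $u\in U_r$ and $\Gamma_n\to e$, then $D_{\Gamma_n}(u)\to\tr_\Gamma\log u$.
\end{prop}

\begin{proof}
The powers of $1-u_N$ tend to zero, so the eigenvalues $\alpha\in\oQ_p$ of $u_N$ satisfy $|1-\alpha|_p<1$. Summing over them with multiplicities gives
\begin{equation}\label{e:logdet}
\log_p\det u_N=-\sum_\alpha\sum_{k\ge1}\frac{(1-\alpha)^k}{k}=\Tr\,(\log u)_N.
\end{equation}
Put $b=\tr\log u\in c_0(\Gamma)$. By \eqref{e:trace} we get $D_{\Gamma_n}(u)=\sum_{\gamma\in\Gamma_n}b_\gamma$. Given $\eta>0$, only finitely many $\gamma\ne e$ have $|b_\gamma|_p>\eta$, and for large $n$ none of them lies in $\Gamma_n$. For such $n$ we have $|D_{\Gamma_n}(u)-b_e|_p\le\eta$.
\end{proof}

This already settles the case $\Gamma=\Z^d$, without (W) or (Z).

\begin{proof}[Proof of theorem \ref{t:abelian}]
Write $f=p^ig$, where $g$ has integer coefficients and $g\not\equiv0$ modulo $p$. Choose $w\in\Z^d$ such that $\nu\mapsto\langle w,\nu\rangle$ is injective on the support of $g$. The Laurent polynomial $g(t^{w_1},\dots,t^{w_d})$ in one variable has the same nonzero coefficients as $g$. If two of them were prime to $p$, its Newton polygon would have a horizontal side. It would then have a root $\alpha$ with $|\alpha|_p=1$, and $f$ would vanish at $(\alpha^{w_1},\dots,\alpha^{w_d})\in T_p^d$.

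Hence $g$ is a monomial modulo $p$, and $g^{p-1}=\gamma u$ with $\gamma\in\Gamma$ and $u\in U_1$. By \eqref{e:vanish} and propositions \ref{p:fix} and \ref{p:units}, we have $h_p(f)=(p-1)^{-1}\tr_\Gamma\log u$ along every sequence $\Gamma_n\to0$. For $N=(n\Z)^d$ the eigenvalues of $f_N$ are the $f(\zeta)$ with $\zeta\in\mu_n^d$. Letting $n$ run through the integers prime to $p$ shows that the common value is $m_p(f)$.
\end{proof}

\section{The determinant as a limit and a proof of theorem \ref{t:main}}\label{s:main}

The following statement contains Theorems 5.1 and 5.4 of \cite{D1}. Homomorphisms from $\GL_\infty(A)$ to $\Q_p$ are the same as homomorphisms from $K_1(A)$. So the properties below are the ones that define $\log_p\ddet_\Gamma$ in that paper.

\begin{theorem}\label{t:general}
Let $\Gamma$ be a countable residually finite group satisfying {\rm(W)}.

\noindent{\bf a} There is exactly one homomorphism $\log_p\ddet_\Gamma:\GL_\infty(A)\to\Q_p$ which is zero on $\Gamma$ and equals $\tr_\Gamma\log$ on every $U_r$.

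\noindent{\bf b} If $\Gamma$ also satisfies {\rm(Z)}, its restriction to $A^*$ extends in exactly one way to a homomorphism on $c_0(\Gamma)^*$ which is zero on $p$.

\noindent{\bf c} For $f$ in the domain of either homomorphism and every sequence $\Gamma_n\to e$ we have
\[
\log_p\ddet_\Gamma f=\lim_{n\to\infty}D_{\Gamma_n}(f).
\]
If moreover $f$ has entries in $\Z\Gamma$, then $h_p(f)$ exists and equals $\log_p\ddet_\Gamma f$.
\end{theorem}

\begin{proof}
Fix any sequence $\Gamma_n\to e$ and let $f\in\GL_\infty(A)$. By (W) there are $m\ge1$ and $\gamma\in\Gamma$ such that the reduction of $\gamma^{-1}f^m$ modulo $p$ is a product of elementary matrices. Lift each factor to an elementary matrix over $A$ and call the product $\varepsilon$. Then
\begin{equation}\label{e:factor}
f^m=\gamma\,\varepsilon\,u\qquad\text{with }u\in U_s\text{ for some }s.
\end{equation}
From \eqref{e:vanish} and proposition \ref{p:units} we get
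\[
D_{\Gamma_n}(f)=\frac1m D_{\Gamma_n}(u)\longrightarrow\frac1m\tr_\Gamma\log u.
\]
Thus the homomorphisms $D_{\Gamma_n}$ converge pointwise on $\GL_\infty(A)$, and their limit $D$ is a homomorphism. By \eqref{e:vanish} and proposition \ref{p:units} it has the two properties in {\bf a}. Any homomorphism with these properties kills $\varepsilon$, since $e_{ij}(a)=[e_{ik}(a),e_{kj}(1)]$ for $k\neq i,j$. By \eqref{e:factor} its value at $f$ must be $\frac1m\tr_\Gamma\log u=D(f)$. This proves {\bf a}.

Now assume (Z) and let $f\in c_0(\Gamma)^*$. Write $f=p^ig$ and $f^{-1}=p^jh$ with $g,h\in A\setminus pA$. By (Z) the element $gh=hg=p^{-i-j}$ lies in $A\setminus pA$, so it equals $1$. Hence $g\in A^*$, which gives uniqueness in {\bf b}. Since $D_{\Gamma_n}(f)=D_{\Gamma_n}(g)$, the limit $D$ exists on all of $c_0(\Gamma)^*$, and it is the required extension.

The sequence $(\Gamma_n)$ was arbitrary, so uniqueness gives the formula in {\bf c}. The last assertion follows from proposition \ref{p:fix}.
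\end{proof}

\begin{proof}[Proof of theorem \ref{t:main}]
The group $\Gamma$ satisfies (W) and (Z), so theorem \ref{t:general}\,{\bf c} applies to $f$.
\end{proof}

\section{Convergence without the Whitehead group}

We now drop (W) and (Z). Write $o_N(\gamma)$ for the order of $\gamma$ in $\Gamma/N$. Put $\varphi_N(\gamma)=1/o_N(\gamma)$ if $o_N(\gamma)\in\{1,p,p^2,\dots\}$, and $\varphi_N(\gamma)=0$ otherwise. Let $\zeta$ be a primitive $p$-th root of unity and set $K=\Q_p(\zeta)$. We write $c_0(\,\cdot\,,K)$ for the algebras with coefficients in $K$.

\begin{prop}\label{p:exact}
For $f\in A^*$ there is an element $\lambda\in c_0(\Gamma,K)$ such that for all normal subgroups $N$ of finite index
\[
(p-1)\,D_N(f)=\sum_{\gamma\in\Gamma}\lambda_\gamma\,\varphi_N(\gamma).
\]
\end{prop}

The element $\lambda$ is a version for infinite groups of the group logarithm of Oliver and Taylor \cite{O}, \cite{T}. The proof uses Atiyah's description of Adams operations by cyclic tensor powers \cite{A}. It also uses the familiar fact that a $p$-th tensor power is diagonal up to a norm, which underlies the Witt vector constructions in \cite{K}.

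\begin{proof}
Let $W=\Gamma^p\rtimes\langle\sigma\rangle$, where $\sigma$ has order $p$ and
\[
\sigma(\gamma_1,\dots,\gamma_p)\sigma^{-1}=(\gamma_2,\dots,\gamma_p,\gamma_1).
\]
The indices $i,j$ run over $\Z/p$. For $f=\sum a_\gamma\gamma$, the elements
\[
F=\sum a_{\gamma_1}\cdots a_{\gamma_p}(\gamma_1,\dots,\gamma_p)\qquad\text{and}\qquad\Delta=\sum a_\gamma(\gamma,\dots,\gamma)
\]
are units of $c_0(\Gamma^p,\Z_p)$ which commute with $\sigma$. The coefficients of $F-\Delta$ are constant on $\sigma$-orbits. At the fixed points they are $a_\gamma^p-a_\gamma\in p\Z_p$. Hence $F-\Delta=\sum_i\sigma^iz\sigma^{-i}$ for some $z\in c_0(\Gamma^p,\Z_p)$. In the ring $B=c_0(W,\Z_p[\zeta])$ put
\[
u=\Delta^{-1}F,\qquad y=\Delta^{-1}z,\qquad s_j=\sum_i\zeta^{-ij}\sigma^i,\qquad w_j=1+s_jy.
\]
Since $\sigma s_j=\zeta^js_j$, we have
\begin{equation}\label{e:sys}
s_jys_j=\sum_i\sigma^iy\sigma^{-i}s_j=(u-1)s_j.
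\end{equation}
As $u$ commutes with $s_j$, it follows that $1-u^{-1}s_jy$ is a two-sided inverse of $w_j$. The element $v=w_1w_0^{-1}$ lies in $1+(1-\zeta)B$, so $\log v=\sum_{x\in W}c_xx$ converges in $c_0(W,K)$. Define $\lambda\in c_0(\Gamma,K)$ by
\[
\lambda_\gamma=\frac{p}{\zeta^{-1}-1}\sum_{\gamma_1\cdots\gamma_p=\gamma}c_{(\gamma_1,\dots,\gamma_p)\sigma}.
\]

Now fix $N$. For a finite dimensional representation $V\neq0$ of $\Gamma/N$ over $\oQ_p$ with character $\chi$, put $\ell(\chi)=\log_p\det(f\,|\,V)$. This is additive in $\chi$, so it extends to a linear form $\ell$ on the $\oQ_p$-valued class functions of $\Gamma/N$. Set $(\psi\chi)(\gamma)=\chi(\gamma^p)$. We claim that
\begin{equation}\label{e:adams}
\ell(p\chi-\psi\chi)=\sum_\gamma\lambda_\gamma\chi(\gamma).
\end{equation}
The group $W$ acts on $V^{\otimes p}$ through a finite quotient, with $\sigma(v_1\otimes\dots\otimes v_p)=v_2\otimes\dots\otimes v_p\otimes v_1$. In a basis one finds
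\begin{equation}\label{e:cyclic}
\Tr\big((\gamma_1,\dots,\gamma_p)\sigma\,|\,V^{\otimes p}\big)=\chi(\gamma_1\cdots\gamma_p).
\end{equation}
Let $V_j=s_jV^{\otimes p}$ be the $\zeta^j$-eigenspace of $\sigma$. By \eqref{e:sys}, $w_j$ acts on $V_j$ as $u$, and it acts as the identity on $V^{\otimes p}/V_j$. Therefore
\[
\ell_j:=\log_p\det(w_j\,|\,V^{\otimes p})=\log_p\det(F\,|\,V_j)-\log_p\det(\Delta\,|\,V_j).
\]
We evaluate $S=\sum_j\zeta^j\ell_j$ in two ways.

Let $\chi_j$ be the character of the diagonal action of $\Gamma/N$ on $V_j$, so that $\log_p\det(\Delta\,|\,V_j)=\ell(\chi_j)$. By \eqref{e:cyclic} we have $\sum_j\zeta^j\chi_j=\psi\chi$, and in particular $\sum_j\zeta^j\dim V_j=\dim V$. The algebraic character $a\mapsto\det(a^{\otimes p}\,|\,V_j)$ of $\GL(V)$ is a power of $\det a$. Taking $a$ scalar shows that the exponent is $p\dim V_j/\dim V$. Since $F$ acts as the $p$-th tensor power of $f$, we obtain
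\[
S=p\,\ell(\chi)-\ell(\psi\chi).
\]

Next let $\theta$ be the isometric $K$-algebra automorphism of $c_0(W,K)$ which fixes $\Gamma^p$ and maps $\sigma$ to $\zeta^{-1}\sigma$. Then $\theta^j(v)=w_{j+1}w_j^{-1}$. The eigenvalue calculation \eqref{e:logdet} gives
\[
\ell_{j+1}-\ell_j=\Tr\big(\theta^j(\log v)\,|\,V^{\otimes p}\big)=\sum_i\zeta^{-ij}\sum_{x\in\Gamma^p\sigma^i}c_x\Tr(x\,|\,V^{\otimes p}).
\]
Multiplying by $\zeta^j$ and summing over $j$, we find
\[
(\zeta^{-1}-1)S=p\sum_{x\in\Gamma^p\sigma}c_x\Tr(x\,|\,V^{\otimes p}).
\]
By \eqref{e:cyclic} this says that $S=\sum_\gamma\lambda_\gamma\chi(\gamma)$, which proves \eqref{e:adams}.

By linearity, \eqref{e:adams} holds for every class function, in particular for $\varphi_N$. The function $p\varphi_N-\psi\varphi_N$ equals $p-1$ on $N$ and vanishes elsewhere. So it is $(p-1)/(\Gamma:N)$ times the regular character, and $\ell$ maps it to $(p-1)D_N(f)$.
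\end{proof}

\begin{proof}[Proof of theorem \ref{t:tame}]
By proposition \ref{p:fix} and \eqref{e:vanish} it suffices to study $D_{\Gamma_n}(f)$ for $f\in A^*$. By assumption the numbers $|\varphi_{\Gamma_n}(\gamma)|_p$ are bounded uniformly in $n$ and $\gamma$. Since $\lambda_\gamma\to0$, we may pass to the limit termwise in proposition \ref{p:exact}. If $\gamma$ has finite order $o(\gamma)$, then $o_{\Gamma_n}(\gamma)=o(\gamma)$ for large $n$. Otherwise $o_{\Gamma_n}(\gamma)\to\infty$, so that $\varphi_{\Gamma_n}(\gamma)=0$ for large $n$. Hence $(p-1)D_{\Gamma_n}(f)$ converges to $\sum\lambda_\gamma/o(\gamma)$, the sum being over the elements of $p$-power order in $\Gamma$, including $e$.
\end{proof}

For general sequences the weights $\varphi_{\Gamma_n}$ are unbounded, and this argument does not replace (W) in theorem \ref{t:main}. It remains open whether $D_{\Gamma_n}(f)$ converges for every residually finite group, every $f\in A^*$ and every sequence $\Gamma_n\to e$.

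\end{document}
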